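# Aggregate Markov models in life insurance: the number of microstates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggregate Markov models capture duration effects through unobserved microstates, and their usefulness depends on how many microstates are required. We determine this number, up to logarithmic factors, for individual multi-state models with positive rates. Let $r(\varepsilon)$ be the least dimension of a linear representation, with no sign constraints, that approximates the transition densities within $\varepsilon$. For a semi-Markov model with $\int_0^1\sqrt{r(\varepsilon)}\,\mathrm d\varepsilon<\infty$, essentially $r(\varepsilon)$ microstates are necessary and sufficient to approximate all transition rates uniformly. The exponent is sharp: for every $\gamma>2$, some model with $r(\varepsilon)=O(\varepsilon^{-\gamma})$ requires $\exp(\varepsilon^{-c})$ microstates. Under a stronger growth condition, the near-equality extends to hierarchical models with arbitrary path dependence. In both cases, we also characterize the models that have an exact aggregate Markov representation.

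## 1 Introduction

This paper asks how many microstates an aggregate Markov model needs in order to reproduce a given multi-state model. The answer is given model by model, rather than for the worst case in a smoothness class.

Aggregate Markov models were brought to life insurance by Ahmad, Bladt, and Furrer [1], and their estimation is treated in [2]. Each observable state is split into hidden microstates, on which the process is a time-inhomogeneous Markov chain. Cash flows and reserves are then obtained from linear differential equations, whose dimension is the number of microstates. Conjecture 4.7 of [1] states that the models with the reset property are dense among semi-Markov models, and the authors ask for an efficient construction. Bladt, Minca, and Peralta [3] answered the qualitative question through pathwise approximation by countable-state chains, whose truncations are aggregate Markov models. Their work does not identify the least number of microstates.

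Linear algebra supplies a lower bound. A model with $d$ microstates represents its densities through products of $d$-dimensional matrices, so it cannot outperform the best such representation with entries of arbitrary sign. The gap between signed and Markovian representations is a central theme of matrix analytic modelling. O'Cinneide [4] characterized the matrix-exponential distributions that are of phase type. Even when a positive realization exists, its order may far exceed the linear order [5]. For the rational arrival processes of Asmussen and Bladt [6], Peralta [7] recently showed that strictly positive densities do not guarantee any Markovian representation. These results concern exact, time-homogeneous representations.

Our first contribution is that, for approximation with time-dependent rates, the gap almost disappears. Let $d(\varepsilon)$ be the least number of microstates per state giving uniform error $\varepsilon$ in the rates, and let $r(\varepsilon)$ be the corresponding signed dimension. Under a growth condition on $r$, we prove that
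$$
r(C\varepsilon)\le d(\varepsilon)\le C\,r(c\varepsilon)\,\log\big(2r(c\varepsilon)\big)\,\log\log(1/\varepsilon).
$$
Our second contribution locates the point at which this fails. For semi-Markov models, the bound holds if $r(\varepsilon)=O(\varepsilon^{-\gamma})$ with $\gamma<2$. For every $\gamma>2$, the number of microstates may be exponential in a power of $1/\varepsilon$.

The main tool is a positive realization theorem for time-varying linear systems, with a bound that does not depend on the number of time steps. Several ingredients have classical origins. Sharing a dominant constant among signed terms is a standard device in positive realization [5], and the dyadic partition of a triangle is that of hierarchical matrices [8]. Lemma A.1 is a time-varying analogue of an inequality of Boyd and Doyle [9], while Lemma A.2 uses the contractive realizations of time-varying interpolation theory [10]. The counterexample is guided by Wyner's notion of common information [11].

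Section 2 collects background, and Section 3 specifies the models to be approximated. The main results are stated in Section 4, and Section 5 draws the consequences for valuation. Section 6 discusses what remains open. The proofs are given in Appendix A.

## 2 Preliminaries

Fix a maximal contract time $\eta>0$. All functions of time are bounded and measurable on $[0,\eta]$. We write $|x|$ for the Euclidean norm, $\|A\|$ for the operator norm, and $A'$ for the transpose. A contraction is a matrix with $\|A\|\le1$. Approximation of functions is in the supremum norm. Positive constants $c,C$ may change between occurrences.

The product integral of a square matrix function $Q$ over $(a,t]$ is denoted by $P_Q(a,t)$. It satisfies
$$
P_Q(a,t)=P_Q(0,a)^{-1}P_Q(0,t).\tag{2.1}
$$
If $Q$ is *Metzler*, meaning that its off-diagonal entries are non-negative, then $P_Q$ is non-negative and its diagonal is bounded away from zero.

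### 2.1 Aggregate Markov models

An aggregate Markov model on $\{1,\dots,J\}$ is a Markov jump process with $d_j$ microstates assigned to each macrostate $j$. It starts in macrostate $1$, with microstate distribution $\pi_1(0)$, and only the macrostate is observed. Write $\mathbf M_{jk}(t)$ for the blocks of its intensity matrix, and put $P_j=P_{\mathbf M_{jj}}$.

By [1, Proposition 4.1], the density of jumping along $1=y_0,y_1,\dots,y_\kappa$ at times $t_1,\dots,t_\kappa$, with no other jumps before $\eta$, is
$$
\pi_1(0)P_{y_0}(0,t_1)\mathbf M_{y_0y_1}(t_1)P_{y_1}(t_1,t_2)\cdots\mathbf M_{y_{\kappa-1}y_\kappa}(t_\kappa)P_{y_\kappa}(t_\kappa,\eta)\mathbf 1.\tag{2.2}
$$
The *reset property* means that $\mathbf M_{jk}(t)=\beta_{jk}(t)\pi_k(t)$ for $j\ne k$, where $\pi_k(t)$ is a probability vector. The macrostate process is then semi-Markov. A sojourn in $j$ that begins at time $a$ ends with a jump to $k$ at time $t$ with density
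$$
\pi_j(a)P_j(a,t)\beta_{jk}(t).\tag{2.3}
$$

### 2.2 Linear and positive representations

A *kernel* is a real function on $\mathbb T_\kappa=\{0\le t_1\le\dots\le t_\kappa\le\eta\}$.

**Definition 2.1.** A kernel has *order at most $n$* if it equals
$$
G_1(t_1)G_2(t_2)\cdots G_\kappa(t_\kappa)
$$
for real matrix functions with at most $n$ rows and columns. It has *positive order at most $M$* if it equals
$$
U_1(t_1)P_{Q_1}(t_1,t_2)U_2(t_2)\cdots P_{Q_{\kappa-1}}(t_{\kappa-1},t_\kappa)U_\kappa(t_\kappa),
$$
where the $U_s$ are non-negative, the $Q_s$ are Metzler, and all have at most $M$ rows and columns.

An *array* is a real function of integers $1\le i_1\le\dots\le i_\kappa\le L$. Its two orders are defined in the same way, with $P_{Q_s}(i,j)$ replaced by a product $B_{s,i}\cdots B_{s,j-1}$ of non-negative matrices.

Both orders are subadditive. Neither increases under multiplication by a non-negative function of one argument.

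We use the following result of Barvinok [12, Lemma 3.1]. Every compact set $\mathcal C\subset\mathbb R^n$ has a subset $\mathcal X$ of at most $4n$ points such that $\max_{\mathcal C}|\ell|\le3\sqrt n\max_{\mathcal X}|\ell|$ for all linear functions $\ell$.

**Lemma 2.2.** If a matrix $H$ has rank at most $n$ and entries in $[-1,1]$, then $(3\sqrt n+H_{ij})$ is a sum of at most $8n$ non-negative matrices of rank one.

*Proof.* Apply Barvinok's result to the set of rows. By separation, each row is a convex combination of the vectors $\pm3\sqrt n\,x$, $x\in\mathcal X$. These become non-negative when $3\sqrt n$ is added to every entry. ∎

## 3 Setup

The state of the insured is a jump process $Z$ on $\{1,\dots,J\}$ with $Z(0)=1$. We consider two cases.

### 3.1 Semi-Markov models

The transition rates $\nu_{jk}(t,u)$ are continuous on $0\le u\le t\le\eta$, and each is either strictly positive or identically zero. We also assume that, for some $\alpha\in(0,1]$,
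$$
|\nu_{jk}(t,u)-\nu_{jk}(t,0)|\le Cu^\alpha.\tag{3.1}
$$
The *kernels of $Z$* are the non-zero functions among
$$
f_{jk}(a,t)=\exp\Big(-\int_a^t\sum_{l\ne j}\nu_{jl}(s,s-a)\,\mathrm ds\Big)\nu_{jk}(t,t-a).
$$
They determine the rates through
$$
\nu_{jk}(t,t-a)=\frac{f_{jk}(a,t)}{1-\sum_{l\ne j}\int_a^tf_{jl}(a,s)\,\mathrm ds}.\tag{3.2}
$$
An *$\varepsilon$-approximation* of $Z$ is an aggregate Markov model with the reset property whose semi-Markov rates are within $\varepsilon$ of the $\nu_{jk}$.

### 3.2 Hierarchical models

Here the permitted transitions form an acyclic graph, and the rates may depend on the entire past. A *route* is a path $y=(y_0,\dots,y_\kappa)$ in this graph with $y_0=1$. After jumps along $y$ at times $t_1,\dots,t_\kappa$, the intensity at time $t$ of each permitted transition is a continuous and strictly positive function of $(t_1,\dots,t_\kappa,t)\in\mathbb T_{\kappa+1}$.

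The *kernels of $Z$* are the densities $F_y(t_1,\dots,t_\kappa)$ of making exactly the jumps of $y$ on $[0,\eta]$. An *$\varepsilon$-approximation* is an aggregate Markov model with the same permitted transitions whose intensities, given any observed history, are within $\varepsilon$ of those of $Z$.

### 3.3 Two measures of size

In both cases, $Z$ has finitely many kernels, all continuous and strictly positive. Define
$$
\begin{aligned}
d(\varepsilon)&=\min\{\max\nolimits_j d_j:\ \text{the model is an $\varepsilon$-approximation of }Z\},\\
r(\varepsilon)&=\min\{n\ge1:\ \text{each kernel of $Z$ is within $\varepsilon$ of a kernel of order at most }n\}.
\end{aligned}
$$
Approximation by step functions shows that $r(\varepsilon)<\infty$. In the semi-Markov case, $r(\varepsilon)$ is the number of terms needed in an expansion $f_{jk}(a,t)\approx\sum_ig_i(a)h_i(t)$, with no constraints on signs.

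## 4 The number of microstates

### 4.1 General results

**Theorem 4.1.** Let $\chi=1/2$ in the semi-Markov case and $\chi=4J$ in the hierarchical case. Suppose that
$$
\int_0^1r(\varepsilon)^\chi\,\mathrm d\varepsilon<\infty.\tag{4.1}
$$
Then there are constants $c,C>0$, depending on $Z$, such that for all sufficiently small $\varepsilon$,
$$
r(C\varepsilon)\le d(\varepsilon)\le C\,r(c\varepsilon)\,\log\big(2r(c\varepsilon)\big)\,\log\log(1/\varepsilon).
$$
The lower bound holds without (4.1).

*Proof.* See Appendices A.4 and A.5. ∎

In particular, growth exponents are preserved on both the polynomial and the logarithmic scale.

**Corollary 4.2.** If $r(\varepsilon)=\varepsilon^{-\gamma+o(1)}$ with $0\le\gamma<1/\chi$, then $d(\varepsilon)=\varepsilon^{-\gamma+o(1)}$. If $r(\varepsilon)=(\log(1/\varepsilon))^{\gamma+o(1)}$ with $\gamma\ge0$, then $d(\varepsilon)=(\log(1/\varepsilon))^{\gamma+o(1)}$.

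By polynomial approximation, (4.1) holds whenever the rates are restrictions of infinitely differentiable functions. It is much weaker than smoothness, as Example 5.2 shows. For exact representation, finite order is the only requirement.

**Proposition 4.3.** In both cases, $Z$ has a $0$-approximation if and only if all its kernels have finite order.

*Proof.* See Appendix A.5. ∎

### 4.2 Positive realization

For $n\ge1$ and $0<\delta<1$, put
$$
\Gamma(n,\delta)=n\log(2n)\log\log(16n/\delta).
$$
The upper bound in Theorem 4.1 rests on the following result.

**Theorem 4.4.** Let $H$ be an array with $\kappa\ge2$ arguments, order at most $n$, and $|H|\le1$. Put $D=4000n^4$. Then $D^{\kappa-1}+H$ is within $\delta$ of an array of positive order at most $C_\kappa\Gamma(n,\delta)$, where $C_\kappa$ depends only on $\kappa$.

*Proof.* See Appendices A.1–A.3. ∎

The bound involves neither the number $L$ of time points nor the sizes of the matrices representing $H$. It may therefore be used on arbitrarily fine grids.

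### 4.3 Sharpness in the semi-Markov case

**Theorem 4.5.** For every $\gamma>2$, there is a three-state semi-Markov model as in Subsection 3.1 with $r(\varepsilon)=O(\varepsilon^{-\gamma})$ and the following property. For some $c>0$ and all sufficiently small $\varepsilon$, every aggregate Markov model whose macrostate law on $[0,\eta]$ is within $\varepsilon$ of the law of $Z$ in total variation has at least $\exp(\varepsilon^{-c})$ microstates.

*Proof.* See Appendix A.6. ∎

This lower bound also covers models without the reset property. Together with the total variation bound below, it shows that $\chi=1/2$ cannot be replaced by a smaller exponent.

## 5 Valuation

Consider sojourn and transition payments that depend on time and duration, as in [1], and a bounded interest rate.

**Corollary 5.1.** Assume (4.1). For small $\varepsilon$, there is a single aggregate Markov model with at most $Cr(c\varepsilon)\log(2r(c\varepsilon))\log\log(1/\varepsilon)$ microstates per macrostate such that, at every time and for every observed history:

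1. the conditional law of the future path, and hence of every present value, is correct within $J\eta\varepsilon$ in total variation;
2. the expected accumulated cash flows and the prospective reserve are correct within $C\varepsilon$, for all contracts whose payment functions are bounded by one in absolute value.

*Proof.* Take the $\varepsilon$-approximation from Theorem 4.1. Couple it with $Z$ so that, while their histories agree, the two processes jump together at the smaller of their intensities. They separate at rate at most $J\varepsilon$, which proves the first claim. The payments agree before separation. Since both processes have bounded intensities, the conditional expected absolute payments from separation onwards are bounded. This proves the second claim. ∎

**Example 5.2.** Let $Z$ alternate between two states, with sojourn density
$$
f(u)=c_0\Big(2+\sum_{l\ge1}2^{-l}\cos(b^lu)\Big),\qquad0\le u\le\eta,
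$$
where $b>2$ and $0<c_0<1/(3\eta)$. This Weierstrass function has Hölder exponent $\log2/\log b$, which is arbitrarily small for large $b$. Each kernel $\cos(b^l(t-a))$ has order two, so $r(\varepsilon)=O(\log(1/\varepsilon))$. Hence
$$
d(\varepsilon)=O\big(\log(1/\varepsilon)\,(\log\log(1/\varepsilon))^2\big)
$$
for every $b$. More generally, a matrix-exponential approximation of dimension $n$ to the sojourn densities yields kernels of order at most $n$, and thus a bound on $r$.

## 6 Concluding remarks

Under (4.1), requiring a representation to be Markovian costs only logarithmic factors in its dimension. The number of microstates can therefore be assessed through low-rank approximation without sign constraints.

The results count microstates only. The rates on the micro level may be large and have many discontinuities, and we do not bound the cost of numerical time stepping. We do not know whether the logarithmic factors or assumption (3.1) can be removed, and the exponent $4J$ has not been optimized. Models that combine cycles with unrestricted path dependence are not covered; the example in [7] indicates that further obstructions arise there.

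## Appendix A: Proofs

### A.1 Reduction to contractions

**Lemma A.1.** Let $W$ be an upper triangular contraction whose blocks $(W_{ij})_{i\le t<j}$ all have rank at most $n$, where $n\ge1$. Then the matrix $(|W_{ij}|)$ has norm at most $16n$.

*Proof.* It suffices to bound $\sum|W_{ij}|x_iy_j$ for unit vectors $x,y$ with positive entries. Partition $[0,2]$ into consecutive intervals $I_i$ of lengths $\mu_i=x_i^2+y_i^2$. Put $w=W_{ij}/\sqrt{\mu_i\mu_j}$ on $I_i\times I_j$. The integral operator with kernel $w$ is a contraction on $L^2[0,2]$.

For $0<z<2$, its restriction to $[0,z]\times[z,2]$ has rank at most $n+1$. The singular value decomposition writes this restriction as a sum of $n+1$ products of step functions with $L^2$-norms at most one. By the Cauchy–Schwarz inequality,
$$
\int_0^{\min(z,2-z)}|w(z-u,z+u)|\,\mathrm du\le n+1.
$$
Integrating over $z$, with Jacobian $2$, gives
$$
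\frac12\sum_{i\le j}|W_{ij}|\sqrt{\mu_i\mu_j}\le\iint_{s<t}|w(s,t)|\,\mathrm ds\,\mathrm dt\le4(n+1).
$$
Since $x_iy_j\le\sqrt{\mu_i\mu_j}$, the claim follows. ∎

Finite sets $\mathcal G_1,\dots,\mathcal G_L$ of row vectors and $\mathcal H_1,\dots,\mathcal H_L$ of column vectors in $\mathbb R^n$ form a *bounded system* if $|gh|\le1$ whenever $g\in\mathcal G_i$, $h\in\mathcal H_j$, and $i\le j$.

**Lemma A.2.** For every bounded system, there are positive definite matrices $S_1\preceq\dots\preceq S_L$ such that
$$
|gS_i^{-1/2}|\le1\quad(g\in\mathcal G_i),\qquad|S_i^{1/2}h|\le17n\quad(h\in\mathcal H_i).
$$

*Proof.* Add the zero vector to each set, and list the vectors in the order $\mathcal G_1,\mathcal H_1,\mathcal G_2,\dots$, pairing each with a zero vector of the other kind. If the lemma holds for this list, take for $S_i$ the matrix at the last element of $\mathcal G_i$. We may thus assume that $\mathcal G_i=\{g_i\}$ and $\mathcal H_i=\{h_i\}$.

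With $S_0=0$, minimize $\lambda$ subject to
$$
S_i\succeq g_i'g_i,\qquad S_i\succeq S_{i-1},\qquad h_i'S_ih_i\le\lambda.
$$
This semidefinite program is strictly feasible, so its value equals that of its dual. The dual maximizes $\sum_ig_iY_ig_i'$ over probability vectors $q$ and matrices $Y_i,\Pi_i\succeq0$ satisfying
$$
\Pi_i+Y_i=\Pi_{i+1}+q_ih_ih_i',\qquad\Pi_{L+1}=0.
$$
Fix a dual feasible point. Put $z_i=Y_ig_i'/(g_iY_ig_i')^{1/2}$, with $z_i=0$ if the denominator vanishes. Then $z_iz_i'\preceq Y_i$, and the objective equals $\sum_i(g_iz_i)^2$. Since $AA'\preceq BB'$ implies $A=BU$ for a contraction $U$, there are contractions $U_i$ with
$$
\big(\Pi_i^{1/2},\,z_i\big)=\big(\Pi_{i+1}^{1/2},\,\sqrt{q_i}\,h_i\big)U_i.\tag{A.1}
$$

Given scalars $\omega_i$, define rows $\xi_i\in\mathbb R^n$ and scalars $o_i$ by
$$
\xi_{L+1}=0,\qquad(\xi_i,o_i)=(\xi_{i+1},\omega_i)U_i.
$$
Then $o=W\omega$ for an upper triangular matrix $W$. Summing the inequalities $|\xi_i|^2+o_i^2\le|\xi_{i+1}|^2+\omega_i^2$ shows that $W$ is a contraction. Its block $i\le t<j$ factors through $\xi_{t+1}$ and hence has rank at most $n$.

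Applying this to each row of (A.1) gives $z_i=\sum_{j\ge i}W_{ij}\sqrt{q_j}\,h_j$. Thus $|g_iz_i|\le\sum_j|W_{ij}|\sqrt{q_j}$, and Lemma A.1 bounds the dual objective by $(16n)^2$. Take a nearly optimal primal point and add a small multiple of the identity to every $S_i$. ∎

### A.2 Simulating a product of contractions

Let $A_1,\dots,A_{L-1}$ be contractions acting on row vectors in $\mathbb R^n$, and put $\Phi(i,j)=A_i\cdots A_{j-1}$.

An *atom* consists of:

- an interval $I\subset\{1,\dots,L\}$, called its *span*;
- a set $E\subset I$ and a map $\varphi:E\to I$ with $\varphi(i)\ge i$;
- *weights* $w(i,x)\ge0$ for $i\in E$ and $|x|\le1$;
- *labels* $\zeta(j)\in\mathbb R^n$ for $j\in I$.

We require that, for every integer $t$,
$$
\#\{\varphi(i):\ i\in E,\ i\le t+3,\ \varphi(i)>t\}\le3.\tag{A.2}
$$
This holds if $\varphi$ is constant or if $\varphi(i)=i$. The atom *links* $(i,j)$ if $i\in E$, $j\in I$, and $\varphi(i)\le j$. Informally, it is a microstate in which mass entering at time $i$ becomes visible at time $\varphi(i)$.

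A finite family of atoms has *load* at most $M$ if every set of four consecutive integers meets the spans of at most $M$ atoms.

**Lemma A.3.** There is a family of load at most $C\Gamma(n,\delta)$, with labels of norm at most $216n^3$, such that for all $i\le j$ and $|x|\le1$,
$$
\sum w(i,x)=1,\qquad\Big|\sum w(i,x)\zeta(j)-x\Phi(i,j)\Big|\le\delta.\tag{A.3}
$$
The sums run over the atoms linking $(i,j)$, and $C$ is absolute.

*Proof.* Set
$$
\ell=\lceil\log_2n\rceil+2,\qquad\rho=\tfrac12(1+1/\ell),\qquad\theta=3^{-\ell}\delta,\qquad K=\lceil2\ell\log_2(1/\theta)\rceil.
$$
We prove the following by induction on $h=0,\dots,\ell$. Every sequence of contractions in dimension $N<\rho^{-h}$ has a family satisfying (A.3) with error $3^h\theta$, labels of norm at most $6^h$, and load at most $M_h$, where
$$
M_0=1,\qquad M_h=2M_{h-1}+C2^h\log(4K).\tag{A.4}
$$
This suffices, because $n<\rho^{-\ell}$, $6^\ell\le216n^3$, and $M_\ell\le C\ell2^\ell\log(4K)\le C\Gamma(n,\delta)$.

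If $N=0$, use one atom with $E=I=\{1,\dots,L\}$, $\varphi(i)=i$, and weight one. Now let $h\ge1$ and $1\le N<\rho^{-h}\le2^h$.

We shall use an *elementary family* to represent a map $x\mapsto xX_iY_j$, where $X_i,Y_j$ are contractions, on the pairs linked by given $(I,E,\varphi)$. Write $xX_i$ as a convex combination of the vectors $\pm\sqrt N e_l$, where $e_l$ are the coordinate vectors. Use the coefficients as weights and $\pm\sqrt N e_lY_j$ as labels. This gives $2N$ atoms, no error, and labels of norm at most $\sqrt N$.

Put $k=\lceil N/2\rceil$, and let $\sigma_k$ denote the $k$th largest singular value. Partition $\{1,\dots,L\}$ into *cells* from left to right. Starting at $s$, form a *long cell* $\{s,\dots,t\}$, where $t\le L$ is largest with $\sigma_k(\Phi(s,t))\ge1/2$. Follow it by three singleton cells, and repeat until $L$ is reached. Collect the cells into *groups* $W_1,\dots,W_Q$ of $4K$ consecutive cells, the last possibly incomplete.

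We split the pairs $i\le j$ into three types. The atoms constructed for each type link only pairs of that type.

*(a) Pairs within one long cell $\{s,\dots,t\}$.* Let $R$ be the pseudoinverse of the singular value decomposition of $\Phi(s,t)$ truncated to rank $k$. Then $\|R\|\le2$ and $R\Phi(s,t)R=R$. Consequently,
$$
\Pi_i=\Phi(i,t)R\Phi(s,i)
$$
is idempotent, has trace $k$, and has norm at most two. Moreover,
$$
\Pi_i\Phi(i,j)=\Phi(i,t)R\Phi(s,j)=\Phi(i,j)\Pi_j.
$$
The spaces $\mathcal N_i=\{x:x\Pi_i=0\}$ therefore have dimension $N-k\le\rho N$, and $A_i$ maps $\mathcal N_i$ contractively into $\mathcal N_{i+1}$. After choosing orthonormal bases, the induction hypothesis applies to these restrictions. Now
$$
x\Phi(i,j)=\frac12\cdot4\Big(\frac{x\Phi(i,t)R}{2}\Big)\Phi(s,j)+\frac12\cdot6\Big(\frac{x-x\Pi_i}{3}\Big)\Phi(i,j).
$$
For the first term, use an elementary family with $E=I=\{s,\dots,t\}$ and $\varphi(i)=i$. For the second, use the inductive family with input $(x-x\Pi_i)/3$. Halve all weights, and multiply the labels by four and six, respectively. The error is at most $3^h\theta$. The labels have norm at most $\max(4\sqrt N,6^h)=6^h$.

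Four consecutive integers meet at most one long cell. Hence the atoms of type (a) have total load at most $M_{h-1}+2N$.

*(b) Other pairs within one group or in adjacent groups.* Bisect each group repeatedly along cell boundaries. After $\lceil\log_2(4K)\rceil$ generations, only single cells remain. The pairs in question are partitioned into rectangles $I^-\times I^+$ of three kinds: the rectangles $W_p\times W_{p+1}$, the products of the two parts in a bisection, and the diagonal points of the singleton cells.

On such a rectangle, $\Phi(i,j)=\Phi(i,s)\Phi(s,j)$ with $s=\min I^+$. Use an elementary family with $I=I^-\cup I^+$, $E=I^-$, and $\varphi\equiv s$. The spans within one generation are disjoint, so the total load is at most $CN\log(4K)$.

*(c) Pairs with $i\in W_p$, $j\in W_q$, and $q\ge p+2$.* Put $s_p=\min W_p$, $\Psi_p=\Phi(s_p,s_{p+1})$ for $p<Q$, and $N_1=\lfloor\rho N\rfloor$. Then $k\le N_1+1\le N$ and $N_1+2-k\ge N/(2\ell)$.

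By maximality of the long cells, $\Psi_p$ is a product of contractions, $K$ of which have $\sigma_k<1/2$. Submultiplicativity of the norm of the $(N_1+1)$st exterior power gives
$$
\sigma_{N_1+1}(\Psi_p)^{N_1+1}\le2^{-K(N_1+2-k)},\qquad\text{so}\qquad\sigma_{N_1+1}(\Psi_p)\le2^{-K/(2\ell)}\le\theta.
$$
Let $\widehat\Psi_p$ be the singular value decomposition of $\Psi_p$ truncated to $N_1$ terms. We claim that the truncation errors do not accumulate:
$$
\|\Psi_a\cdots\Psi_b-\widehat\Psi_a\cdots\widehat\Psi_b\|\le2\theta\qquad(a\le b).\tag{A.5}
$$
Let $E_p,F_p$ be the orthogonal projections onto the discarded left and right singular spaces. For unit vectors $x,y$, put $x_p=x\widehat\Psi_a\cdots\widehat\Psi_{p-1}$ and $y_p=\Psi_{p+1}\cdots\Psi_by$. Then
$$
|x_pE_p|^2\le|x_p|^2-|x_{p+1}|^2,\qquad(1-\theta^2)|F_py_p|^2\le|y_p|^2-|y_{p-1}|^2.
$$
The difference in (A.5), evaluated between $x$ and $y$, telescopes to $\sum_px_p(\Psi_p-\widehat\Psi_p)y_p$. By the Cauchy–Schwarz inequality, its absolute value is at most
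$$
\theta\sum_p|x_pE_p|\,|F_py_p|\le\theta(1-\theta^2)^{-1/2}\le2\theta.
$$
This proves (A.5).

Factor $\widehat\Psi_p=U_pV_p$ through $\mathbb R^{N_1}$, with both factors contractions. Apply the induction hypothesis to the contractions $V_pU_{p+1}$ on the index set $\{2,\dots,Q-1\}$. Consider a resulting atom, with span $\{a,\dots,b\}$ and data $\tilde E,\tilde\varphi,\tilde w,\tilde\zeta$. Associate with it an atom with span $W_{a-1}\cup\dots\cup W_{b+1}$, whose set $E$ is the union of the $W_p$ with $p+1\in\tilde E$. For $i$ in such a group, put
$$
\varphi(i)=s_{\tilde\varphi(p+1)+1},\qquad w(i,x)=\tilde w\big(p+1,\,x\Phi(i,s_{p+1})U_{p+1}\big).
$$
For $j\in W_q$ with $a\le q-1\le b$, put
$$
\zeta(j)=\tilde\zeta(q-1)V_{q-1}\Phi(s_q,j),
$$
and let the remaining labels be zero.

The new atom links $(i,j)\in W_p\times W_q$ exactly when the old one links $(p+1,q-1)$. Thus the weights sum to one for pairs of type (c). By (A.5), the error is at most $3^{h-1}\theta+2\theta\le3^h\theta$. The norms of the labels do not increase.

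It remains to check (A.2) and the load. Condition (A.2) is immediate for $t<1$ and $t\ge L$. If $t\in W_v$, then every index $i\le t+3$ belongs to a group $W_p$ with $p+1\le(v-1)+3$. Also, $\varphi(i)>t$ if and only if $\tilde\varphi(p+1)>v-1$. Hence (A.2) follows from the same condition for the old atom at $v-1$. Likewise, a new span can meet $\{t,\dots,t+3\}$ only if the old span meets $\{v-1,\dots,v+2\}$. The load is therefore at most $M_{h-1}$.

Adding the three loads gives (A.4). ∎

### A.3 Proof of Theorem 4.4

**Lemma A.4.** Let a bounded system in $\mathbb R^n$ be given, and put $D=4000n^4$. For some $M\le C\Gamma(n,\delta)$, there are non-negative $M\times M$ matrices $B_i$, non-negative rows $u_i(g)$ for $g\in\mathcal G_i$, sets $\Omega_j\subset\{1,\dots,M\}$, and rows $\xi_j(\omega)\in\mathbb R^n$ for $\omega\in\Omega_j$, with the following properties.

1. $|\xi_j(\omega)h|\le D$ for $\omega\in\Omega_j$ and $h\in\mathcal H_j$.
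2. For $i\le j$, $g\in\mathcal G_i$, and $h\in\mathcal H_j$, the vector $p=u_i(g)B_i\cdots B_{j-1}$ satisfies
$$
\sum_{\omega\in\Omega_j}p_\omega=1,\qquad\Big|\sum_{\omega\in\Omega_j}p_\omega\xi_j(\omega)h-gh\Big|\le\delta.
$$

*Proof.* Take $S_i$ from Lemma A.2. Apply Lemma A.3, with error $\delta/(17n)$, to the contractions $A_i=S_i^{1/2}S_{i+1}^{-1/2}$.

At each time $t$ in its span, give an atom one *active* state, and one *waiting* state for each value $\varphi(i)>t$ with $i\in E$ and $i\le t$. By (A.2), this makes at most four states. At any time, the total number of states is thus at most four times the load, and we pad with unused states.

The zero-one matrix $B_t$ sends the state waiting for $t+1$ to the active state of its atom. It preserves the other states, except that it discards atoms whose spans end at $t$. For each atom with $i\in E$, the vector $u_i(g)$ places weight $w(i,gS_i^{-1/2})$ on the state waiting for $\varphi(i)$, or on the active state if $\varphi(i)=i$.

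At time $j$, the active state carries this weight if the atom links $(i,j)$, and zero otherwise. Let $\Omega_j$ be the set of active states, and put $\xi_j=\zeta(j)S_j^{1/2}$. Both properties follow from Lemmas A.2 and A.3, since $17n\cdot216n^3\le D$. ∎

*Proof of Theorem 4.4.* Write $H=G_1(i_1)\cdots G_\kappa(i_\kappa)$, with inner dimensions padded to $n$. We apply Lemma A.4 successively for $s=1,\dots,\kappa-1$, with error $\delta_1=\delta/(\kappa D^{\kappa-1})$. Superscripts indicate the stage. Take
$$
\mathcal H_j^s=\{G_{s+1}(j)G_{s+2}(i_{s+2})\cdots G_\kappa(i_\kappa):\ j\le i_{s+2}\le\dots\le i_\kappa\},
$$
$$
\mathcal G_i^1=\{G_1(i)\},\qquad\mathcal G_j^{s+1}=\{D^{-1}\xi_j^s(\omega)G_{s+1}(j):\ \omega\in\Omega_j^s\}.
$$
The first system is bounded because $|H|\le1$. Each later system is bounded by property 1 at the preceding stage, since $G_{s+1}(j)\mathcal H_{l}^{s+1}\subset\mathcal H_j^s$ for $j\le l$.

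Let $U_1(i)=u_i^1(G_1(i))$. For $\omega\in\Omega_j^s$, let row $\omega$ of $U_{s+1}(j)$ be
$$
\begin{cases}
u_j^{s+1}\big(D^{-1}\xi_j^s(\omega)G_{s+1}(j)\big),&s<\kappa-1,\\
1+D^{-1}\xi_j^s(\omega)G_\kappa(j),&s=\kappa-1,
\end{cases}
$$
and let all other rows vanish. These matrices are non-negative. Together with the $B_i^s$, they define an array of positive order at most $C\Gamma(n,\delta_1)\le C_\kappa\Gamma(n,\delta)$.

By property 2 and backward induction on $s$, the part of the product that starts from $u_{i_s}^s(g)$ is within $(\kappa-s)\delta_1$ of
$$
1+D^{-(\kappa-s)}gG_{s+1}(i_{s+1})\cdots G_\kappa(i_\kappa).
$$
Take $s=1$ and multiply by $D^{\kappa-1}$. ∎

### A.4 Positive approximation of the kernels

**Lemma A.5.** Assume (4.1). For small $\varepsilon$, each kernel $F$ of $Z$ is within $4\varepsilon$ of a kernel of positive order at most $Cr(\varepsilon)\log(2r(\varepsilon))\log\log(1/\varepsilon)$.

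*Proof.* A positive kernel of one argument has positive order one, so let $F$ have $\kappa\ge2$ arguments.

*Step 1: Signed approximations.* Put
$$
e_m=2^{-4\kappa m}+\operatorname{Leb}\{x>0:r(x)>2^m\}.
$$
Since $r$ is non-increasing, $r(e_m)\le2^m$. For a sufficiently large constant $C$, define
$$
c_m=\begin{cases}C(2^{m/2}e_m+2^{-4m})&\text{in the semi-Markov case},\\ C2^{4(\kappa-1)m}e_m&\text{in the hierarchical case}.\end{cases}
$$
Tonelli's theorem and (4.1) give $\sum_mc_m<\infty$. Choose $m_0\ge1$ with $2e_{m_0}\le1$ and
$$
c_{m_0}+\sum_{m\ge m_0}c_m\le\min F.\tag{A.6}
$$
Let $N=\max(m_0,\lceil\log_2r(\varepsilon)\rceil)$. By (4.1), $\varepsilon r(\varepsilon)^\chi$ is bounded, so $N=O(\log(1/\varepsilon))$. For $m_0\le m\le N$, choose $F_m$ of order at most $2^m$ within $e_m$ of $F$. We may also require $F_N$ to be within $\varepsilon$ of $F$.

In the semi-Markov case, we modify $F_m$ near the diagonal. Dyadic intervals of generation $g$ have length $2^{-g}\eta$. By (3.1), there is an integer $b\ge1$ such that, for all $m\ge1$,
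$$
|F(a,t)-F(t,t)|\le2^{-8m}
$$
whenever $a\le t$ lie in one interval of generation $bm$. If the error of $F_m$ exceeds $2^{-8m}$, replace $F_m(a,t)$ by $F(t,t)$ on these pairs. The error does not increase, and on these pairs it is now at most $2^{-8m}$ in either case.

Restrict all kernels to the left endpoints of the dyadic intervals of a single generation, obtaining arrays. Choose the generation so large that rounding the arguments down changes $F$ by at most $\varepsilon$. In the semi-Markov case, let it also exceed $b(N+1)$.

*Step 2: Small arrays.* Call an array $H$ *$m$-small* if $|H|\le2e_m$ and the following holds.

- In the hierarchical case, $H$ has order at most $2^{m+2}$.
- In the semi-Markov case, $H$ has rank at most $2^{m+2}$ on each rectangle formed by the left and right halves of a dyadic interval. On each triangle $\{i\le j:\ i,j\in I\}$ with $I$ of generation $b(m+1)$, it has order at most $2^{m+2}$ and satisfies $|H|\le2\cdot2^{-8m}$.

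The differences $F_{m+1}-F_m$ are $m$-small. We claim that if $H$ is $m$-small and $m_0\le m\le N$, then $c_m+H$ is within $\delta$ of an array of positive order at most $C\Gamma(2^{m+2},\delta)$.

In the hierarchical case, apply Theorem 4.4 to $H/(2e_m)$ and add a non-negative constant.

In the semi-Markov case, the stated triangles and the rectangles of generations below $b(m+1)$ partition the pairs $i\le j$. On each rectangle, Lemma 2.2 writes $c_m+H$ as a sum of at most $8\cdot2^{m+2}+1$ non-negative products. On each triangle, Theorem 4.4 applies after scaling, and it requires a constant of at most $C2^{4m}2^{-8m}\le c_m$. Arrays supported on disjoint time intervals can share their states, by setting $B_i=0$ between the intervals. Each generation of rectangles therefore costs at most $C2^m$ states, and all triangles together cost at most $C\Gamma(2^{m+2},\delta)$. This proves the claim.

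*Step 3: Summation.* Partition $[0,\eta]$ into finitely many intervals, independently of $\varepsilon$, such that $F$ oscillates by at most $2^{-4\kappa m_0}$ on each resulting product box $R$ that meets $\mathbb T_\kappa$. Let $F_R$ be a value of $F$ on $R$. Then $H_R=1_R(F_{m_0}-F_R)$ is $m_0$-small. With $c_*=c_{m_0}+\sum_{m=m_0}^{N-1}c_m$,
$$
F_N=\sum_R1_R(F_R-c_*)+\sum_R1_R(c_{m_0}+H_R)+\sum_{m=m_0}^{N-1}(c_m+F_{m+1}-F_m).
$$
By (A.6), each term of the first sum has positive order at most one. Apply Step 2 to the other terms with $\delta=\varepsilon/N$. The boxes are disjoint, so the total error is at most $\varepsilon$. The total positive order is at most $C2^NN\log\log(1/\varepsilon)$, which is of the required size.

*Step 4: Continuous time.* Consider one of the sequences of non-negative $M\times M$ matrices $B_j$ in the resulting representation, and put $B_0=0$. Use two copies of its $M$ states, which alternate between being *current* and *old* on successive grid intervals. On the $j$th interval, with the old copy listed first, put
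$$
Q(t)=\Lambda\begin{pmatrix}-I&B_{j-1}\\0&0\end{pmatrix},\qquad X(t)=\begin{pmatrix}0&I\end{pmatrix},\qquad Y(t)=\begin{pmatrix}B_{j-1}\\I\end{pmatrix}.
$$
Since $Q(t)Y(t)=0$, the matrix $X(a)P_Q(a,t)Y(t)$ is constant in $t$ on each grid interval. Over a full interval, the product integral converges as $\Lambda\to\infty$ to the map that empties the old copy into the current one through $B_{j-1}$. There are finitely many intervals, so
$$
X(a)P_Q(a,t)Y(t)\longrightarrow B_i\cdots B_{j-1}
$$
uniformly for $a\le t$ in the $i$th and $j$th intervals.

Do this for each of the $\kappa-1$ sequences. Absorb $X$ and $Y$ into the matrices $U_s$, extended as step functions, and take $\Lambda$ large. The positive order doubles. The rounding, the choice of $F_N$, Step 3, and the present step each contribute an error of at most $\varepsilon$. ∎

### A.5 Proofs of Theorem 4.1 and Proposition 4.3

*Proof of Theorem 4.1.* Each kernel is a product of boundedly many rates and an exponential of integrated rates. Hence the kernels of an $\varepsilon$-approximation are within $C\varepsilon$ of those of $Z$. By (2.1)–(2.3), they have order at most $\max_jd_j$. This proves the lower bound.

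For the upper bound, we normalize the kernels from Lemma A.5 by a Doob transform. For a Metzler matrix function $Q$ and a Lipschitz vector function $h$ with strictly positive entries, write $D_h=\operatorname{diag}(h)$ and
$$
Q^h=D_h^{-1}(QD_h+\dot D_h).
$$
Then $Q^h$ is Metzler, and differentiation gives
$$
P_{Q^h}(a,t)=D_{h(a)}^{-1}P_Q(a,t)D_{h(t)},\qquad Q^h\mathbf1=D_h^{-1}(Qh+\dot h).\tag{A.7}
$$

*The semi-Markov case.* Fix $j$. For each permitted target $k$, write the approximating kernel as $\hat f_{jk}(a,t)=u_k(a)P_{Q_k}(a,t)v_k(t)$. For $\delta>0$, put
$$
h_k(t)=\int_t^\eta P_{Q_k}(t,s)v_k(s)\,\mathrm ds+\delta P_{Q_k}(t,\eta)\mathbf1.
$$
This vector is bounded away from zero and satisfies $\dot h_k=-Q_kh_k-v_k$.

Give macrostate $j$ one block of microstates for each $k$. The block has sub-intensity matrix $Q_k^{h_k}$, exit rates $D_{h_k}^{-1}v_k$ to macrostate $k$, and entrance probabilities $u_k(a)D_{h_k(a)}$. By (A.7), the row sums match the exit rates.

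The probabilities under $Z$ of staying in $j$ until $\eta$ are bounded away from zero. Hence, for small $\varepsilon$ and then small $\delta$,
$$
\sum_ku_k(a)h_k(a)=\sum_k\int_a^\eta\hat f_{jk}(a,t)\,\mathrm dt+O(\delta)<1.
$$
Assign the remaining entrance probability to one additional microstate without exits. The resulting model has the reset property, and by (2.3) and (A.7) its kernels are exactly the $\hat f_{jk}$. By (3.2), it is a $C\varepsilon$-approximation.

*The hierarchical case.* For each route $y$ with $\kappa\ge1$ jumps, take the matrices $U_s,Q_s$ of the approximating kernel $\hat F_y$. Form blocks $0,\dots,\kappa$ of microstates, assigning block $s$ to macrostate $y_s$. The first and last blocks are singletons. Place $Q_s$ on the intermediate diagonal blocks, zero on the first and last, and $U_s$ from block $s-1$ to block $s$.

Give the first block initial weight one and the other blocks initial weight zero. Give the last block terminal weight one and all other microstates terminal weight $\delta>0$. For the route without jumps, use one isolated microstate, with terminal weight one and initial weight equal to the probability of that route.

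Let $Q$ be the direct sum over all routes, let $u$ and $w$ collect the initial and terminal weights, and put $h(t)=P_Q(t,\eta)w$. By (A.7), $Q^h$ is an intensity matrix. With initial distribution $uD_{h(0)}/(uh(0))$, the route densities are
$$
\frac{\hat F_y+O(\delta)}{uh(0)},
$$
where the $O(\delta)$ term comes from longer routes beginning with $y$. Summing their integrals shows that $uh(0)=1+O(\varepsilon)$ for sufficiently small $\delta$. Thus all route densities are correct within $C\varepsilon$.

The density of an observed history up to time $t$ is a finite sum of integrals of route densities. It is bounded away from zero, since one term corresponds to making no further jump. Each intensity is a ratio of two such densities. The model is therefore a $C\varepsilon$-approximation.

In both cases, the number of microstates is at most a constant times the bound in Lemma A.5. Rescaling $\varepsilon$ completes the proof. ∎

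*Proof of Proposition 4.3.* Necessity follows from (2.1)–(2.3). Conversely, suppose that $F=G_1\cdots G_\kappa\ge c>0$. Cover the bounded range of each $G_s$ by a fine cubic grid in the space of matrices. Write $G_s(t)=\sum_V\lambda_{s,V}(t)V$ as a convex combination of the vertices of a cube containing $G_s(t)$, using multilinear interpolation. Then
$$
F=\sum_{V_1,\dots,V_\kappa}(V_1\cdots V_\kappa)\prod_{s=1}^\kappa\lambda_{s,V_s}(t_s).
$$
If the product of the weights is non-zero at some point of $\mathbb T_\kappa$, then the scalar $V_1\cdots V_\kappa$ is close to the value of $F$ there. For a sufficiently fine grid, it is therefore positive. Thus $F$ has finite positive order.

In the semi-Markov case, the preceding normalization is exact. In the hierarchical case, treat the routes in order of decreasing length, choosing a small $\delta$ separately for each. Before representing $F_y$, subtract from it the contributions of the terminal weights of longer routes. These have finite order and can be made arbitrarily small, so the difference still has finite order and is bounded away from zero. The unnormalized route densities then equal the $F_y$, and $uh(0)=1$. ∎

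### A.6 Proof of Theorem 4.5

*Step 1: A family of matrices.* Put $\lambda=(1-2/\gamma)/4$. For large $n$, let $k=\lceil n^\lambda\rceil$ and $N=2^kn$. There are vectors $x_1,\dots,x_N,y_1,\dots,y_N\in\{-1,1\}^n$ such that, for an absolute constant $C_1$:

1. $|x_i\cdot y_j|\le C_1\sqrt{nk}$ for all $i,j$;
2. $N^{-2}\sum_{i,j}(x_i\cdot y_j)^2\ge n/2$;
3. $|\sum_ig_ix_i|^2\le C_1k$ and $|\sum_ig_iy_i|^2\le C_1k$ for every probability vector $g$ with entries at most $1/n$.

Indeed, independent uniform vectors have these properties with probability tending to one. The first follows from Hoeffding's inequality and a union bound. The second follows from Chebyshev's inequality, since the summands are pairwise independent with mean $n$ and variance at most $2n^2$.

For the third, convexity reduces the claim to uniform distributions on $n$-element subsets, of which there are at most $(e2^k)^n$. For a fixed subset and a fixed unit vector, the projection of the average exceeds $z$ with probability at most $e^{-nz^2/2}$. Take a union bound over the subsets and a $1/2$-net of the sphere with at most $5^n$ points, and let $z$ be a large multiple of $\sqrt k$.

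Define
$$
K_{ij}=1+(10C_1+20)\frac kn\,x_i\cdot y_j.
$$
By property 1, $|K_{ij}-1|\le n^{-1/\gamma}\le1/8$ for large $n$.

*Step 2: A lower bound.* Suppose that $\widehat K$ is a sum of $d$ non-negative matrices of rank one and that
$$
N^{-2}\sum_{i,j}|\widehat K_{ij}-K_{ij}|\le1/n.\tag{A.8}
$$
We show that $d\ge2^k/n$.

Set to zero every row and column of $\widehat K$ whose average exceeds four, and call the result $\widetilde K$. Since $K_{ij}\le2$, the sum of such a row or column is at most twice its total absolute error. Hence the average absolute error of $\widetilde K$ is at most $5/n$. For $T(A)=N^{-2}\sum_{i,j}A_{ij}\,x_i\cdot y_j$, properties 2 and 3 give
$$
T(\widetilde K)\ge T(K)-5\ge(4C_1+10)k-5.
$$

Write $N^{-2}\widetilde K_{ij}=\sum_{l\le d}p_lg_i^lh_j^l$, where $p_l\ge0$ and $g^l,h^l$ are probability vectors. Then $\sum_lp_l\le4$, and both $p_lg_i^l$ and $p_lh_j^l$ are at most $4/N$. Property 3 therefore applies to $g^l$ and $h^l$ whenever $p_l\ge4\cdot2^{-k}$. For the other terms, use $|x_i\cdot y_j|\le n$. This yields
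$$
T(\widetilde K)\le4C_1k+4\cdot2^{-k}nd.
$$
Comparing the two bounds proves that $d\ge2^k/n$.

*Step 3: The model.* Let $\eta=3$, permit only the transitions $1\to2\to3$, and put $\nu_{12}=1$. For each sufficiently large power of two $n$, divide each of $[1/n,2/n]$ and $[2+1/n,2+2/n]$ into $N=N(n)$ equal cells. Let $\phi_{n,i}$ and $\psi_{n,j}$ be the tent functions of height two on these cells, so that each has average one on its cell. Define
$$
f_{23}(a,t)=\frac1{12}\Big(1+\sum_n\sum_{i,j}\big(K_{ij}^{(n)}-1\big)\phi_{n,i}(a)\psi_{n,j}(t)\Big).
$$
At each point at most one summand is non-zero, and the $n$th block is bounded by $4n^{-1/\gamma}$. Thus $f_{23}$ is continuous and takes values in $[1/24,1/8]$. It is constant for $t-a<1$. Formula (3.2) therefore defines a continuous, strictly positive rate satisfying (3.1).

The $n$th block has order at most $n$, and $f_{12}(a,t)=e^ae^{-t}$ has order one. Truncating the sum over $n$ gives $r(\varepsilon)=O(\varepsilon^{-\gamma})$.

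The density of the first two jump times of $Z$ is $e^{-a}f_{23}(a,t)$. In any aggregate Markov model, the corresponding density for jumps $1\to2\to3$, restricted to $[0,1]\times[2,3]$, is
$$
\big[\pi_1(0)P_1(0,a)\mathbf M_{12}(a)P_2(a,1)\big]\,\big[P_2(1,t)\mathbf M_{23}(t)\mathbf1\big].
$$
This is a sum of $d_2$ non-negative products. Multiply both densities by $12e^a$ and average over the product cells of the $n$th block. We obtain $K^{(n)}$ and a matrix $\widehat K$ that is a sum of $d_2$ non-negative matrices of rank at most one.

If the total variation distance is at most $\varepsilon$, the left side of (A.8) is at most $24e\,n^2\varepsilon$. Let $n$ be the largest power of two not exceeding $(70\varepsilon)^{-1/3}$. Then (A.8) holds, and Step 2 gives
$$
d_2\ge2^{n^\lambda}/n\ge\exp(\varepsilon^{-\lambda/4})
$$
for all sufficiently small $\varepsilon$. ∎
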